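\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\EE}{E_0^{\otimes 2}}
\newcommand{\cvP}{\stackrel{\IP}{\longrightarrow}}

\begin{document}

\title{A short proof of the pointwise renormalization\\ of the KPZ equation in $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comets, Cosco and Mukherjee determined the pointwise behavior of the mollified Kardar--Parisi--Zhang equation in dimension three or more, in weak disorder, for flat, general and droplet initial conditions. We give a short proof of their theorem, for the same ranges of the disorder parameter. It rests on one second-moment inequality, which follows from the tail triviality of Brownian motion and is uniform over random initial data. One application of this inequality gives the general initial condition. Two applications, one on each half of the time interval, give the droplet.
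\end{abstract}

\section{Introduction and main result.}

\subsection{The KPZ equation and its mollified version.}

Let $d\geq3$, and let $\xi$ be a space-time white noise on $\R\times\R^d$, with law $\IP$ and expectation $\E$. The Kardar--Parisi--Zhang (KPZ) equation
\[
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\xi
\]
is a model of random interface growth \cite{KPZ}. It has no classical meaning, so one smooths the noise in space. Fix a smooth radial function $\phi\geq0$ with integral one and support in $B(0,\frac12)$, and set
\[
\phi_\e=\e^{-d}\phi(\cdot/\e),\qquad \xi_\e(t,\cdot)=\xi(t,\cdot)\star\phi_\e,\qquad V=\phi\star\phi .
\]
For $\beta>0$, the mollified equation is
\begin{equation}\label{eq:KPZ}
\partial_t h_\e=\tfrac12\Delta h_\e+\tfrac12|\nabla h_\e|^2-\frac{\beta^2V(0)}{2\e^2}+\beta\e^{\frac{d-2}2}\xi_\e .
\end{equation}
Its solution is $h_\e=\log u_\e$, where $u_\e$ solves the It\^o stochastic heat equation
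\[
\partial_t u_\e=\tfrac12\Delta u_\e+\beta\e^{\frac{d-2}2}u_\e\,\xi_\e .
\]
Comets, Cosco and Mukherjee \cite{CCM} showed that in weak disorder $h_\e(t,x)$ is approximated, as $\e\to0$, by explicit functionals of the rescaled noise. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Main result.}

We keep the notation of \cite{CCM}. The two rescaled fields\footnote{The first formula is the definition by test functions in \cite{CCM}, written out. The pointwise formula printed there has the opposite sign in front of $x$.}
\begin{equation}\label{eq:noises}
\xi^{(\e,t,x)}(s,y)=\e^{\frac{d+2}2}\xi(t-\e^2s,\,x+\e y),\qquad
\xi_{(\e,x_0)}(s,y)=\e^{\frac{d+2}2}\xi(\e^2s,\,x_0+\e y)
\end{equation}
are again white noises. We write $E_0$ for expectation over a Brownian motion $W$ in $\R^d$ started at the origin, $E_{0,0}^{T,X}$ for expectation over a Brownian bridge from $(0,0)$ to $(T,X)$, and $\rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. The weight of a path and the partition function of the directed polymer are
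\[
\Phi_T(\xi;W)=\exp\Big\{\beta\int_0^T\!\!\int_{\R^d}\phi(W_s-y)\,\xi(s,y)\dd y\dd s-\frac{\beta^2TV(0)}2\Big\},
\qquad \sZ_T(\xi)=E_0[\Phi_T(\xi;W)].
\]
For a bounded initial condition $u_0$, the Feynman--Kac formula \cite[Theorem 6.2.5]{K} and Brownian scaling give
\begin{equation}\label{eq:FK}
u_\e(t,x)=E_0\big[\Phi_T(\xi^{(\e,t,x)};W)\,u_0(x+\e W_T)\big],\qquad T=t/\e^2 .
\end{equation}

The process $\sZ_T$ is a positive martingale of mean one, so it has an almost sure limit $\sZ_\infty$. By \cite{MSZ}, there is $\beta_c\in(0,\infty)$ such that, almost surely,
\begin{equation}\label{eq:weak}
\sZ_\infty>0\quad\text{if }\beta<\beta_c,\qquad\qquad \sZ_\infty=0\quad\text{if }\beta>\beta_c .
\end{equation}
For $\beta<\beta_c$, let $\mathfrak h$ be a measurable functional of the noise with $\mathfrak h(\xi)=\log\sZ_\infty(\xi)$ almost surely. Finally, let
\[
\beta_{L^2}=\sup\Big\{\beta>0:\ E_0\Big[e^{\beta^2\int_0^\infty V(\sqrt2W_s)\dd s}\Big]<\infty\Big\}.
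\]
Below this value $\sZ_T$ is bounded in $L^2$ (see \eqref{eq:M}), so $\E\sZ_\infty=1$. Hence $\beta_{L^2}\leq\beta_c$.

\begin{theorem}[{\cite[Theorem 1.1]{CCM}}]\label{th:main}
Let $d\geq3$, $t>0$ and $x\in\R^d$. The following limits hold as $\e\to0$.
\begin{itemize}
\item (Flat initial condition.) If $\beta\in(0,\beta_c)$ and $h_\e(0,\cdot)=0$, then
\begin{equation}\label{eq:flat}
h_\e(t,x)-\mathfrak h(\xi^{(\e,t,x)})\cvP0 .
\end{equation}
\item (General initial condition.) If $\beta\in(0,\beta_{L^2})$ and $h_\e(0,\cdot)=h_0$, where $h_0:\R^d\to\R$ is continuous and bounded above, then
\begin{equation}\label{eq:general}
h_\e(t,x)-\mathfrak h(\xi^{(\e,t,x)})-\log\overline u(t,x)\cvP0 ,
\end{equation}
where $\overline u(t,\cdot)=\rho(t,\cdot)\star e^{h_0}$ solves the heat equation started from $e^{h_0}$.
\item (Droplet initial condition.) If $\beta\in(0,\beta_{L^2})$ and $\exp h_\e(s,\cdot)\to\delta_{x_0}$ as $s\searrow0$, where $x_0\in\R^d$, then
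\begin{equation}\label{eq:droplet}
h_\e(t,x)-\mathfrak h(\xi^{(\e,t,x)})-\mathfrak h(\xi_{(\e,x_0)})-\log\rho(t,x-x_0)\cvP0 .
\end{equation}
\end{itemize}
\end{theorem}

The proof gives slightly more. It only needs $h_0$ to be measurable and bounded above, and the underlying $L^2$ estimates \eqref{eq:genL2} and \eqref{eq:dropL2} are uniform over $x,x_0\in\R^d$.

\subsection{Remarks on the literature and discussion.}

The flat case restates the convergence of the martingale $\sZ_T$. The general case is a form of the central limit theorem for directed polymers; see \cite{DGRZ,CNN} for related results. The difficulty lies in the droplet case, which is the polymer local limit theorem.

On the lattice, the local limit theorem is due to Sinai \cite{S}, who used a perturbation expansion (see also \cite{HKNN}). Vargas \cite{V} found a second proof that also works in continuous space, and \cite{CCM} follows his route. It starts from the bound
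\begin{equation}\label{eq:bridge}
\sup_{T>0}E_{0,0}^{T,0}\Big[e^{(1+\delta)\beta^2\int_0^TV(\sqrt2W_s)\dd s}\Big]<\infty\qquad\text{for some }\delta>0 .
\end{equation}
This bound is quoted in \cite{CCM}, and Vargas derives his version of it from heat kernel estimates for a Doob transform. One then removes the noise from the bulk of the time interval, using H\"older's inequality and transience, and finally decouples the two ends of the bridge. A version with a rate of convergence is in \cite{CNN}.

The lattice theorem was extended beyond the $L^2$ region by Junk \cite{J}, and to the whole weak disorder phase by Junk and Lacoin \cite{JL}. The latter paper is the closest to this one. The idea of bounding the moments of the point-to-point partition function by a contraction between times $n$ and $2n$ is theirs, and we use it in Step 2 of Lemma \ref{lem:LLT}. To get the contraction, they erase the environment in a macroscopic time slice and split pairs of paths according to whether they meet in the slice. They factorize the erased model by a separate argument, and then let the width of the slice tend to zero. Both parts use the polymer central limit theorem.

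Our simplification comes from Lemma \ref{lem:key}. The two-replica identity in its proof is standard and is also used in \cite{CCM}. Related ideas appear in two proofs of the central limit theorem: Comets and Yoshida \cite{CY} use the absolute continuity of the averaged two-replica law, and Lacoin \cite{L} uses an $L^1$ bound that is uniform over deterministic bounded test functions. We observe that tail triviality gives an $L^2$ bound that is uniform over \emph{random} test functions, with no regularity assumption. One half of the point-to-point partition function can then serve as the test function for the other half. The resulting inequality \eqref{eq:onestep} gives both the contraction and the factorization. No noise is erased, no central limit theorem is used, and \eqref{eq:bridge} becomes a consequence of the proof.

Like the last two statements of Theorem \ref{th:main}, this argument is confined to the $L^2$ region, so it does not recover the results of \cite{J,JL}. The lower tail estimate for $\mathfrak h$ in \cite{CCM} is a separate result, which we neither use nor reprove.

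\section{Proof of Theorem \ref{th:main}.}

We write $\|\cdot\|$ for the norm of $L^2(\IP)$, and omit the argument $\xi$ when no confusion can arise. All random fields are taken jointly measurable. Besides the Feynman--Kac formula and \eqref{eq:weak}, we use two classical facts (see \cite{RY}).
\begin{itemize}
\item The tail $\sigma$-field of a Brownian motion is trivial. This is Blumenthal's zero-one law after time inversion.
\item If $Y$ is integrable and the $\sigma$-fields $\cT_S$ decrease to a trivial $\sigma$-field, then $E[Y\,|\,\cT_S]\to E[Y]$ in $L^1$ as $S\to\infty$. This is the backward martingale theorem.
\end{itemize}

\subsection{Flat and general initial conditions: Proof of \eqref{eq:flat} and \eqref{eq:general}.}

Let $\beta<\beta_c$, let $(\zeta_\e)$ be any family of white noises, and let $S=S(\e)\to\infty$. The pair $(\log\sZ_S(\zeta_\e),\mathfrak h(\zeta_\e))$ has the law of $(\log\sZ_S,\log\sZ_\infty)$. So \eqref{eq:weak} gives, as $\e\to0$,
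\begin{equation}\label{eq:log}
\log\sZ_S(\zeta_\e)-\mathfrak h(\zeta_\e)\cvP0,\qquad\text{and}\qquad 1/\sZ_S(\zeta_\e)\ \text{ is tight.}
\end{equation}
For $u_0=1$, formula \eqref{eq:FK} reads $h_\e(t,x)=\log\sZ_{t/\e^2}(\xi^{(\e,t,x)})$. This proves \eqref{eq:flat}.

From now on $\beta<\beta_{L^2}$. Let $W,W'$ be independent Brownian motions, with expectation $\EE$, and put $A_S=\beta^2\int_0^SV(W_s-W'_s)\dd s$. Computing a Gaussian exponential moment gives
\begin{equation}\label{eq:M}
\E\big[\Phi_S(W)\Phi_S(W')\big]=e^{A_S},\qquad\text{hence}\qquad
\|\sZ_S\|^2\leq M:=\EE\big[e^{A_\infty}\big]<\infty .
\end{equation}

\begin{lemma}\label{lem:key}
There is a function $\eta$, with $\eta(S)\to0$ as $S\to\infty$, that has the following property. For every $S>0$ and every random field $(v(y))_{y\in\R^d}$ that is independent of the noise on $[0,S]\times\R^d$ and has $K:=\sup_y\|v(y)\|<\infty$,
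\begin{equation}\label{eq:key}
\big\|E_0[\Phi_S\,v(W_S)]-\sZ_S\,E_0[v(W_S)]\big\|\leq\eta(S)\,K .
\end{equation}
\end{lemma}

\begin{proof}
Put $w(y)=v(y)-E_0[v(W_S)]$ and $c(y,y')=\E[w(y)w(y')]$. Since $\|w(y)\|\leq2K$ and $E_0[w(W_S)]=0$, we have
\[
|c|\leq4K^2,\qquad \EE\big[c(W_S,W'_S)\big]=0 .
\]
The left side of \eqref{eq:key} is $\|E_0[\Phi_S\,w(W_S)]\|$. By independence, \eqref{eq:M} and Fubini's theorem, its square is
\[
\EE\big[e^{A_S}c(W_S,W'_S)\big]=\EE\big[(e^{A_S}-M)\,c(W_S,W'_S)\big].
\]
Condition on $\cT_S=\sigma(W_s,W'_s:s\geq S)$, with respect to which $c(W_S,W'_S)$ is measurable. This gives \eqref{eq:key} with
\[
\eta(S)^2=4\,\EE\Big|\EE\big[e^{A_S}\,\big|\,\cT_S\big]-M\Big|
\leq4\,\EE\big[e^{A_\infty}-e^{A_S}\big]+4\,\EE\Big|\EE\big[e^{A_\infty}\,\big|\,\cT_S\big]-M\Big| .
\]
The first term on the right tends to zero by monotone convergence. The second tends to zero by the backward martingale theorem, because $\bigcap_S\cT_S$ is the tail $\sigma$-field of the Brownian motion $(W,W')$ in $\R^{2d}$.
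\end{proof}

\begin{proof}[Proof of \eqref{eq:general}]
Let $u_0=e^{h_0}$ and $T=t/\e^2$. Apply Lemma \ref{lem:key} to \eqref{eq:FK}, with $v(y)=u_0(x+\e y)$. Since $E_0[v(W_T)]=\overline u(t,x)$, we get
\begin{equation}\label{eq:genL2}
\big\|u_\e(t,x)-\overline u(t,x)\,\sZ_T(\xi^{(\e,t,x)})\big\|\leq\eta(T)\,\sup u_0\longrightarrow0 .
\end{equation}
As $\overline u(t,x)>0$, the tightness in \eqref{eq:log} shows that the ratio of the two terms on the left tends to $1$ in probability. Taking logarithms and using the first part of \eqref{eq:log} gives \eqref{eq:general}.
\end{proof}

\subsection{Droplet initial condition: Proof of \eqref{eq:droplet}.}

Define the point-to-point partition function
\[
p_T(X)=p_T(\xi;X)=\rho(T,X)\,E_{0,0}^{T,X}\big[\Phi_T(\xi;W)\big].
\]
For the initial condition $\delta_{x_0}$, the Feynman--Kac formula and Brownian scaling give
\begin{equation}\label{eq:FKdrop}
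u_\e(t,x)=\e^{-d}\,p_{t/\e^2}\Big(\xi_{(\e,x_0)};\frac{x-x_0}\e\Big).
\end{equation}
Conditioning on $W_S$ shows that $E_0[\Phi_S\,v(W_S)]=\int p_S(y)v(y)\dd y$. So Lemma \ref{lem:key} says that, in an integral against an independent field $v$, we may replace $p_S(y)$ by $\sZ_S\,\rho(S,y)$ with an error of norm at most $\eta(S)\sup_y\|v(y)\|$.

\begin{lemma}\label{lem:LLT}
There is $C<\infty$ such that, for all $S>0$ and $X\in\R^d$,
\[
\big\|p_{2S}(X)-\rho(2S,X)\,\sZ_S(\xi)\,\sZ_S(\widehat\xi\,)\big\|\leq C\,\eta(S)\,\rho(S,0),
\]
where $\widehat\xi(s,y)=\xi(2S-s,X+y)$.
\end{lemma}

\begin{proof}
Set
\[
N(S)=\sup_y\frac{\|p_S(y)\|}{\rho(S,0)} .
\]
For every fixed path, $\|\Phi_S(W)\|=e^{\beta^2SV(0)/2}$. Hence $N(S)\leq e^{\beta^2SV(0)/2}$ by Minkowski's inequality.

\medskip\noindent\textbf{Step 1: Factorization.}
Write $\widehat p_S$ and $\widehat\sZ_S$ for the partition functions built from $\widehat\xi$. They depend only on $\xi$ during the times $[S,2S]$, so they are independent of the noise on $[0,S]\times\R^d$.

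Let $W$ be a bridge from $(0,0)$ to $(2S,X)$, and put $\widehat W_s=W_{2S-s}-X$. Then $\Phi_{2S}(\xi;W)=\Phi_S(\xi;W)\,\Phi_S(\widehat\xi;\widehat W)$. The midpoint $W_S$ has density $\rho(S,y)\rho(S,y-X)/\rho(2S,X)$. Given $W_S=y$, the restrictions of $W$ and $\widehat W$ to $[0,S]$ are independent bridges from $0$ to $y$ and to $y-X$. This yields the Chapman--Kolmogorov identity
\[
p_{2S}(X)=\int p_S(y)\,\widehat p_S(y-X)\dd y .
\]
Apply Lemma \ref{lem:key} with the random field $v(y)=\widehat p_S(y-X)$:
\[
\big\|p_{2S}(X)-\sZ_S\,Q\big\|\leq\eta(S)\,N(S)\,\rho(S,0),
\qquad\text{where}\quad Q=\int\widehat p_S(y)\,\rho(S,y+X)\dd y .
\]
Apply it again, now to the noise $\widehat\xi$ and the deterministic function $v(y)=\rho(S,y+X)$:
\[
\big\|Q-\widehat\sZ_S\,\rho(2S,X)\big\|\leq\eta(S)\,\rho(S,0).
\]
The variable $\sZ_S$ is independent of $(Q,\widehat\sZ_S)$ and has norm at most $\sqrt M$. The two bounds therefore combine to give
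\begin{equation}\label{eq:onestep}
\big\|p_{2S}(X)-\rho(2S,X)\,\sZ_S\,\widehat\sZ_S\big\|\leq\big(N(S)+\sqrt M\big)\,\eta(S)\,\rho(S,0).
\end{equation}

\medskip\noindent\textbf{Step 2: The function $N$ is bounded.}
We have $\|\sZ_S\widehat\sZ_S\|\leq M$ by independence, and $\rho(2S,X)\leq\rho(2S,0)=2^{-d/2}\rho(S,0)$. So \eqref{eq:onestep} itself implies
\[
N(2S)\leq M+2^{d/2}\eta(S)\big(N(S)+\sqrt M\big).
\]
Choose $S_0>0$ such that $2^{d/2}\eta\leq\frac12$ on $[S_0,\infty)$. Since $M\geq1$,
\[
N(2S)\leq\tfrac12N(S)+2M\qquad\text{for all }S\geq S_0 .
\]
Let $L=\max\{4M,e^{\beta^2S_0V(0)}\}$. Then $N\leq L$ on $(0,2S_0]$, and by induction $N\leq L$ on $(0,2^kS_0]$ for every $k\geq1$. Inserting this in \eqref{eq:onestep} proves the lemma with $C=L+\sqrt M$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:droplet}]
Apply Lemma \ref{lem:LLT} to the noise $\xi_{(\e,x_0)}$, with $S=t/(2\e^2)$ and $X=(x-x_0)/\e$. By \eqref{eq:noises}, the reversed noise is exactly $\xi^{(\e,t,x)}$. Multiplying by $\e^{-d}$ and using \eqref{eq:FKdrop}, we get
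\begin{equation}\label{eq:dropL2}
\big\|u_\e(t,x)-\rho(t,x-x_0)\,\sZ_S(\xi_{(\e,x_0)})\,\sZ_S(\xi^{(\e,t,x)})\big\|\leq C\,\eta(S)\,\rho(t/2,0)\longrightarrow0 .
\end{equation}
By the tightness in \eqref{eq:log}, the ratio of the two terms on the left tends to $1$ in probability. Taking logarithms and applying the first part of \eqref{eq:log} to each of the two noises gives \eqref{eq:droplet}. This completes the proof of Theorem \ref{th:main}.
\end{proof}

\begin{rem}
The difference of two independent bridges with the same endpoints is $\sqrt2$ times a bridge from $0$ to $0$. By \eqref{eq:M}, it follows that
\[
E_{0,0}^{T,0}\Big[e^{\beta^2\int_0^TV(\sqrt2W_s)\dd s}\Big]=N(T)^2 .
\]
Step 2, applied at a slightly larger value of $\beta$, therefore proves the bound \eqref{eq:bridge} that \cite{CCM} takes as an input.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{CCM} F.~Comets, C.~Cosco and C.~Mukherjee. Renormalizing the Kardar--Parisi--Zhang equation in $d\geq3$ in weak disorder. \emph{J. Stat. Phys.} 179 (2020). We refer to the arXiv version of February 2019.

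\bibitem{CY} F.~Comets and N.~Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{CNN} C.~Cosco, S.~Nakajima and M.~Nakashima. Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\geq3$. arXiv:2005.12689.

\bibitem{DGRZ} A.~Dunlap, Y.~Gu, L.~Ryzhik and O.~Zeitouni. The random heat equation in dimensions three and higher: the homogenization viewpoint. arXiv:1808.07557.

\bibitem{HKNN} T.~Hurth, K.~Khanin, B.~Navarro Lameda and F.~Nazarov. On a factorization formula for the partition function of directed polymers. arXiv:2107.12738.

\bibitem{J} S.~Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.

\bibitem{JL} S.~Junk and H.~Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.

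\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C.~Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

\bibitem{K} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{L} H.~Lacoin. A short proof of diffusivity for the directed polymers in the weak disorder phase. arXiv:2410.07068.

\bibitem{MSZ} C.~Mukherjee, A.~Shamov and O.~Zeitouni. Weak and strong disorder for the stochastic heat equation and continuous directed polymers in $d\geq3$. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{S} Ya.~G.~Sinai. A remark concerning random walks with random potentials. \emph{Fund. Math.} 147 (1995), 173--180.

\bibitem{V} V.~Vargas. A local limit theorem for directed polymers in random media: the continuous and the discrete case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 521--534.

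\end{thebibliography}

\end{document}
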